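# The Roos axiom for quasi-coherent sheaves, one affine open at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski proved that derived products of quasi-coherent sheaves vanish above a fixed degree on any scheme that is quasi-compact and semi-separated, or Noetherian of finite Krull dimension. We give one short induction that proves both cases and recovers or improves the known bounds. It does not need finite Krull dimension, which answers a question of Positselski. In an independent last section we show that the optimal bound for Noetherian schemes of dimension $D$ is $D$.

## 1. Introduction

For a scheme $X$, the category $\operatorname{Qcoh}(X)$ has products and enough injectives [St, Tag 077P], but products are usually not exact. Given a family $(F_\lambda)$ in $\operatorname{Qcoh}(X)$, choose injective resolutions $F_\lambda\to I_\lambda$ and put
$$\prod\nolimits^{(i)}_\lambda F_\lambda=\mathcal H^i\Big(\prod\nolimits_\lambda I_\lambda\Big).$$
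The category satisfies *Roos' axiom* $\mathrm{AB4}^*\text{-}n$ [R, Definition 1.1] if these sheaves vanish for all families and all $i>n$.

### Known results

The main theorem of [P1] has two cases.

1. If $X$ is semi-separated and covered by $N$ affine opens, the axiom holds with $n=N-1$ [P1, Theorem 1.4]. The proof, by the Čech resolution, is due to Hogadi and Xu [HX, Remark 3.3]. See also Herbera, Pitsch, Saorín and Virili [HPSV, Theorem 8.27].

2. If $X$ is Noetherian of finite Krull dimension $D$, the axiom holds with $n=D+M$ [P1, Theorem 2.12]. Here a cover by $N$ affine opens is fixed, and
$$M=\max_{1\le r\le N}\big(r+N_r+\max(N_r,N_{r+1})-3\big),$$
where $N_r$ is the largest number of affine opens needed to cover an $r$-fold intersection and $N_{N+1}=0$.

In the second case, the theory of contraherent cosheaves also gives $n=2D+1$ [P2, Theorem 6.10.1]. Positselski asks whether the axiom holds for Noetherian schemes of infinite Krull dimension [P1, Question 4.9].

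### Results of this paper

**Theorem 1.** *Let $X=U_1\cup\dots\cup U_N$ be an affine open cover of a nonempty scheme that is semi-separated or Noetherian. Let $d\ge0$ be an integer such that*
$$H^p(U_k\cap U_l,F)=0$$
*for all $p>d$, all $k,l$, and all quasi-coherent sheaves $F$ on $U_k\cap U_l$.*

*(a) $\operatorname{Qcoh}(X)$ satisfies $\mathrm{AB4}^*\text{-}n$ with $n=N(d+1)-1$.*

*(b) If $X$ is Noetherian of finite Krull dimension $D$, one can also take $n=D+d$.*

Such a $d$ always exists. Each $U_k\cap U_l$ is quasi-compact and separated, and a separated scheme covered by $r$ affine opens has no quasi-coherent cohomology in degrees $\ge r$ [St, Tag 01XI].

Theorem 1 contains all the results above.

- If $X$ is semi-separated, take $d=0$. Then (a) gives $n=N-1$.
- If $X$ is Noetherian of dimension $D$, take $d=\max(1,N_2)-1$. This is the term $r=1$ in the maximum defining $M$, so (b) gives $n\le D+M$.
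- In the same case, $d=D$ is allowed by Grothendieck's vanishing theorem [H1, III.2.7], so (b) gives $n=2D$.

Part (a) applies to every Noetherian scheme, so the answer to Positselski's question is yes.

Section 4, which is not needed for Theorem 1, determines the best bound in terms of the dimension.

**Theorem 2.** *If $X$ is Noetherian of finite Krull dimension $D$, then $\operatorname{Qcoh}(X)$ satisfies $\mathrm{AB4}^*\text{-}D$.*

This is optimal for every $D$. The punctured spectrum of a Noetherian local ring of dimension $D+1$ has dimension $D$, and it satisfies the axiom for no smaller $n$ [R, Theorem 1.15].

### Method and comparison

The elementary proof of the Noetherian case in [P1] has three stages. It first treats semi-separated schemes. It then applies that case to all multiple intersections of the cover, to handle flasque sheaves. Finally it passes to arbitrary sheaves through finite flasque resolutions. Beyond the semi-separated case, this takes ten lemmas and a proposition.

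Our proof of Theorem 1 consists of one lemma and one induction. We take an injective resolution and kill its cohomology on $U_1$, then on $U_2$, and so on, by mapping cones. Each step changes the complex by a direct image from an affine scheme, where products are exact. The proof uses no Čech resolution of the given sheaves, no triple intersections, no flasque dimension, no derived categories and no spectral sequences. For semi-separated schemes alone it is about as short as the Čech proof. The gain is that the same lines also prove the Noetherian case.

Removing one affine open at a time by a cone is a classical device in the study of derived categories of schemes; see for example [BN]. What is new here, to my knowledge, is the resulting proof of the Roos axiom, the Noetherian bounds in Theorem 1, and Theorem 2. The existence of *some* $n$ for every Noetherian scheme can also be deduced from heavier machinery, namely the equivalence $D(\operatorname{Qcoh}X)\simeq D_{\mathrm{qc}}(X)$ and the boundedness of the derived coherator [St, Tags 09T4 and 0CSA]. We use neither of these, and no result of [P1] or [P2].

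## 2. Conventions

In Sections 2 and 3, all sheaves are quasi-coherent. Throughout, injectivity and products refer to the category of quasi-coherent sheaves, and products of complexes are termwise. An *injective complex* means a complex of injective sheaves concentrated in degrees $\ge0$.

We use three textbook facts.

**(F1)** Every complex in degrees $\ge 0$ has a quasi-isomorphism to an injective complex. An exact injective complex is contractible. A product of injectives is injective.

**(F2)** Let $j_k\colon U_k\to X$ be the inclusion. The functor $j_{k*}$ is right adjoint to the exact restriction functor, so it preserves products and injectives. Products on $U_k$ are exact, because $\operatorname{Qcoh}(U_k)$ is a module category.

**(F3)** On a Noetherian scheme, injective sheaves are flasque [H1, III.3.4 and III.3.6].

For a complex $K$, let
$$t(K)=\sup\{i:\mathcal H^i(K)\ne0\},$$
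so that $t(K)=-\infty$ means that $K$ is exact. The *fibre* of a morphism of complexes $A\to B$ is its shifted cone $C$, with $C^i=A^i\oplus B^{i-1}$. The long exact cohomology sequence gives
$$t(C)\le\max\{t(A),\,t(B)+1\},\qquad t(A)\le\max\{t(C),\,t(B)\}.\tag{1}$$

## 3. Proof of Theorem 1

**Lemma.** *Let $E$ be an injective complex on $U_k$. Then for every $l$,*
$$t\big((j_{k*}E)|_{U_l}\big)\le t\big(E|_{U_k\cap U_l}\big)+d.$$
*In particular, $t(j_{k*}E)\le t(E)+d$.*

*Proof.* Put $W=U_k\cap U_l$. On the affine scheme $U_l$, the complex $j_{k*}E$ corresponds to the complex of modules $\Gamma(W,E)$. The terms of $E$ have no higher cohomology on $W$: in the semi-separated case $W$ is affine, and in the Noetherian case they are flasque.

Let $a\ge t(E|_W)$ be any integer. Then $E^a|_W\to E^{a+1}|_W\to\cdots$ is a $\Gamma(W,-)$-acyclic resolution of the kernel $F$ of its first arrow. Hence $H^{a+p}\,\Gamma(W,E)=H^p(W,F)=0$ for $p>d$. ∎

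### Step 1: one sheaf

Let $K_0$ be an injective resolution of a sheaf $F$ on $X$. For $k=1,\dots,N$, choose a quasi-isomorphism $K_{k-1}|_{U_k}\to E_k$ to an injective complex on $U_k$. Using the adjoint morphism, define
$$K_k=\operatorname{fibre}\big(K_{k-1}\to j_{k*}E_k\big).$$
This is again an injective complex, by (F2). We claim that
$$K_k\text{ is exact on }U_1\cup\dots\cup U_k,\qquad\text{and}\qquad t(K_k)\le k(d+1).\tag{2}$$

This is clear for $k=0$. Assume it for $k-1$. On $U_k$, the morphism $K_{k-1}\to j_{k*}E_k$ is the chosen quasi-isomorphism, so $K_k$ is exact there. For $l<k$, the complex $K_{k-1}$ is exact on $U_l$, so $E_k$ is exact on $U_k\cap U_l$. By the Lemma, $j_{k*}E_k$ is exact on $U_l$, and hence so is $K_k$. Finally, $t(E_k)\le t(K_{k-1})$, so the Lemma and (1) give $t(K_k)\le t(K_{k-1})+d+1$. This proves (2).

### Step 2: a family

Apply Step 1 to each member of a family $(F_\lambda)$, obtaining complexes $K_{k,\lambda}$ and $E_{k,\lambda}$. Let $c$ be an integer such that
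$$t(K_{k,\lambda})\le c\quad\text{for all }k<N\text{ and all }\lambda.$$

Put $P_k=\prod_\lambda K_{k,\lambda}$. Products commute with fibres and with $j_{k*}$, so
$$P_k=\operatorname{fibre}\Big(P_{k-1}\to j_{k*}\prod\nolimits_\lambda E_{k,\lambda}\Big).$$
Products on $U_k$ are exact, so the injective complex $\prod_\lambda E_{k,\lambda}$ has $t\le c$. The Lemma and (1) now give
$$t(P_{k-1})\le\max\{t(P_k),\,c+d\}.$$

By (2) and (F1), every $K_{N,\lambda}$ is contractible. So is their product $P_N$, and thus $t(P_N)=-\infty$. It follows that $t(P_0)\le c+d$, that is,
$$\prod\nolimits^{(i)}_\lambda F_\lambda=0\quad\text{for all }i>c+d.\tag{3}$$

By (2) we may take $c=(N-1)(d+1)$. Then $c+d=N(d+1)-1$. This proves (a), and with it the Roos axiom in both cases.

### Step 3: the bound in (b)

Let $X$ be Noetherian of dimension $D$. By (3), it suffices to show that $t(K_k)\le D$ in Step 1.

Put $Z=X\setminus(U_1\cup\dots\cup U_k)$, let $V\subset X$ be an affine open, and write $\Gamma_Z$ for sections supported in $Z$. The complex $K_k$ is bounded below, has flasque terms, and is exact off $Z$. So the map $\Gamma(V,K_k)\to\Gamma(V\setminus Z,K_k)$ is surjective and its target is exact. Therefore $\Gamma(V,K_k)$ has the same cohomology as the kernel $\Gamma_Z(V,K_k)$.

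For $l\le k$, a direct image from $U_l$ has no nonzero section supported in $Z$. Hence the projections $K_k\to\dots\to K_0$ identify $\Gamma_Z(V,K_k)$ with $\Gamma_Z(V,K_0)$. Since $K_0$ is a flasque resolution of $F$, we obtain
$$H^i\,\Gamma(V,K_k)=H^i_{Z\cap V}(V,F).$$
Local cohomology on a Noetherian affine scheme vanishes in degrees above the Krull dimension, by Grothendieck's theorem [BS, 6.1.2]. So $t(K_k)\le D$. This completes the proof of Theorem 1. ∎

## 4. Complement: proof of Theorem 2

The idea is to express the derived product as the hypercohomology of $X$ with coefficients in a complex that need not be quasi-coherent, and then to apply Grothendieck's vanishing theorem.

For an open immersion $j\colon W\to X$ and a quasi-coherent sheaf $I$, write $I_W=j_*(I|_W)$. We need one more standard fact: *if $I$ is injective, then $I|_W$ is injective and $I\to I_W$ is a split epimorphism.* Indeed, the injective quasi-coherent sheaves on a Noetherian scheme are the direct sums of sheaves $J(x)$, where $J(x)$ is the direct image from $\operatorname{Spec}\mathcal O_{X,x}$ of the injective hull of the residue field [H2, II.7.17–7.18]. The map $I\to I_W$ is the projection onto the summands with $x\in W$.

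Fix an affine open $V\subset X$ and injective resolutions $F_\lambda\to I_\lambda$. For each open $W\subset X$, define a complex
$$\mathcal G(W)=\Gamma\Big(V,\ \prod\nolimits_\lambda (I_\lambda)_W\Big).$$
The ring $\mathcal O_X(W)$ acts on it through its action on each $(I_\lambda)_W$. Since $H^i(\mathcal G(X))=\Gamma(V,\prod_\lambda^{(i)}F_\lambda)$, we must show that $H^i(\mathcal G(X))=0$ for $i>D$.

Products and $\Gamma(V,-)$ are left exact, so the terms of $\mathcal G$ satisfy the sheaf condition for finite covers. This suffices, as every open subset of $X$ is quasi-compact. Thus $\mathcal G$ is a complex of $\mathcal O_X$-modules in degrees $\ge 0$. Its terms are flasque, by the splitting above. So there is a hypercohomology spectral sequence
$$H^p\big(X,\mathcal H^q(\mathcal G)\big)\ \Longrightarrow\ H^{p+q}(\mathcal G(X)).\tag{4}$$

**Claim.** *The stalk $\mathcal H^q(\mathcal G)_x$ is zero if $q>\dim\mathcal O_{X,x}$.*

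Let $W$ be an affine open neighbourhood of $x$. Products on $W$ are exact, so $\prod_\lambda(I_\lambda|_W)$ is an injective, hence flasque, resolution of $Q=\prod_\lambda(F_\lambda|_W)$. Its direct image on $X$ is $\prod_\lambda (I_\lambda)_W$. Therefore
$$H^q(\mathcal G(W))=H^q(V\cap W,\,Q)$$
as $\mathcal O_X(W)$-modules. By flat base change [H1, III.9.3], the localization of this module at $x$ is the $q$-th cohomology of a sheaf on an open subset of $\operatorname{Spec}\mathcal O_{X,x}$. It vanishes for $q>\dim\mathcal O_{X,x}$ by [H1, III.2.7].

The map $H^q(\mathcal G(W))\to\mathcal H^q(\mathcal G)_x$ factors through this localization, because its target is an $\mathcal O_{X,x}$-module. So the map is zero. As $W$ varies, the images of these maps exhaust the stalk. This proves the Claim.

By the Claim, every point $x$ with $\mathcal H^q(\mathcal G)_x\neq0$ satisfies $\dim\overline{\{x\}}\le D-q$. Apply this to the finitely many generic points of the support of a local section of $\mathcal H^q(\mathcal G)$. It follows that the closure of this support has dimension at most $D-q$.

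Thus $\mathcal H^q(\mathcal G)$ is a filtered union of subsheaves supported on closed subsets of dimension at most $D-q$. Each of these has no cohomology in degrees above $D-q$ [H1, III.2.7 and III.2.10], and cohomology on $X$ commutes with filtered colimits [H1, III.2.9]. So the left side of (4) vanishes for $p+q>D$, and Theorem 2 follows. ∎
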